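\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Intrinsic Lipschitz graphs in step 2: a short proof]{A short proof of the distributional characterization of intrinsic Lipschitz graphs in Carnot groups of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Di Donato's theorem describing the real valued locally intrinsic Lipschitz functions in Carnot groups of step $2$ through their distributional intrinsic gradient. The argument also shows that the vertical H\"older condition in that theorem is redundant.
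\end{abstract}

\maketitle

\section{Introduction}

Rectifiability in a Carnot group $\G$ is formulated by means of surfaces that are regular with respect to the translations and dilations of the group. The role of Lipschitz hypersurfaces is taken by the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano \cite{FSSC}. One splits $\G=\W\cdot\V$, with $\V$ a horizontal line, and asks that the graph of a map $\phi$ from $\W$ to $\V$ avoid a fixed homogeneous cone around $\V$ placed at any of its points.

A function on a Euclidean space is locally Lipschitz exactly when its distributional gradient is locally bounded. For intrinsic graphs the gradient is replaced by a nonlinear expression $D^\phi\phi$, introduced for the Heisenberg groups in \cite{ASCV}, which in $\HH^1$ is the Burgers operator. The analogue of the Euclidean statement was proved in the Heisenberg groups by Bigolin, Caravenna and Serra Cassano \cite{BCSC}. Di Donato \cite[Theorems 7.1 and 7.2]{DD} obtained the following result in all groups of step $2$.

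\begin{quote}
\emph{A continuous function $\phi$ is locally intrinsic Lipschitz if and only if it is locally $1/2$-H\"older continuous along the vertical components and solves $D^\phi\phi=w$ in the sense of distributions for some $w\in L^\infty_{loc}$. In this case $w$ agrees almost everywhere with the pointwise intrinsic gradient.}
\end{quote}

In \cite{DD} the necessity comes from a smooth approximation theorem modelled on \cite{CMPS}. That theorem rests on the Rademacher and blow-up theorems, on a cone theorem for Caccioppoli sets and on an area formula. For the sufficiency, an estimate of Dafermos \cite{Daf} is adapted to show that $\phi$ is Lipschitz along characteristics, and the increment of $\phi$ is then estimated along a chain of characteristics. Later work also proceeds through characteristics. Antonelli, Di Donato and Don \cite{ADD} treat continuous $w$ without the H\"older condition, by lifting the problem to a free group, and leave bounded $w$ for future investigation. Lagrangian solutions are studied in \cite{DD2}, still under the H\"older condition. H\"older estimates for balance laws in one space variable, with applications to $\HH^1$, are proved in \cite{CMP}.

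The proof given here uses neither characteristics, nor perimeter theory, nor an approximation theorem for intrinsic graphs. Both implications are obtained by moving the subgraph of $\phi$ along straight horizontal lines.

For the necessity (Theorem \ref{thm:nec}) we move the subgraph for a time $h$, measure the signed length that it sweeps over each point of $\W$, and divide by $h$. The resulting functions converge to $D^\phi\phi$ as distributions. The Lipschitz condition makes them bounded, and they converge to the pointwise gradient wherever it exists.

For the sufficiency (Theorem \ref{thm:suf}) we show that a horizontal line which descends with slope at least $\|w\|_\infty$ cannot leave the subgraph. This is a maximum principle for continuous supersolutions of the Burgers equation, and it comes from factoring a difference of two squares. One horizontal segment and one vertical step then give the Lipschitz estimate.

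Applied along a broken line, the same principle yields the H\"older condition itself (Theorem \ref{thm:equiv}). Thus the statement of \cite{BCSC} holds unchanged in every group of step $2$. We have not found this in the literature.

Several ideas are borrowed. Transporting the subgraph of a solution is the basis of Brenier's transport-collapse scheme \cite{Br} and of the kinetic formulation of conservation laws \cite{LPT}. Integration of the equation over a thin strip goes back to \cite{Daf}, where the strip follows a characteristic. For bounded sources, Lemma \ref{lem:max} is close to the results of \cite{Daf,ABC}, and its interest lies in the direct proof. A reduction to the planar Burgers equation is used in \cite{ADD}. The passage from a cone of horizontal directions to a full cone appears in \cite{MV}, \cite[Section 4]{DD} and \cite{JNG}, and in the language of semigroups in \cite{BLD}; Lemma \ref{lem:broken} is an elementary version of it. No result of these papers is used in our proofs.

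The paper is arranged as follows.\\
\textbf{Section 2} fixes coordinates and recalls the definitions.\\
\textbf{Section 3} contains the complete proof of Di Donato's theorem.\\
\textbf{Section 4} removes the H\"older condition.

\section{Notations and preliminary results}

\subsection{Carnot groups of step 2}
In exponential coordinates (see \cite[Chapter 3]{BLU}) a Carnot group of step $2$ is $\G=\R^m\times\R^n$ with the product
\[
(x,y)\cdot(x',y')=\bigl(x+x',\,y+y'+\tfrac12\beta(x,x')\bigr).
\]
Here $\beta:\R^m\times\R^m\to\R^n$ is bilinear and skew-symmetric, and its values span $\R^n$. In the notation of \cite{DD}, $\beta(x,x')=\langle\mathcal Bx,x'\rangle$. The dilations $(x,y)\mapsto(\lambda x,\lambda^2y)$, $\lambda>0$, are automorphisms. We put $\|(x,y)\|:=|x|+|y|^{1/2}$, which is comparable to every homogeneous norm.

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. After a linear change of the variable $x$, any splitting of $\G$ with a one dimensional horizontal factor is given by
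\[
\W:=e_1^\perp\times\R^n,\qquad \V:=\{(te_1,0):t\in\R\}.
\]
Left and right translations of $\W$ preserve its Lebesgue measure. Each point of $\G$ can be written in exactly one way as
\[
[a,t]:=a\cdot(te_1,0),\qquad a\in\W,\ t\in\R .
\]
For $\xi\in e_1^\perp$ let $b_\xi:=\beta(e_1,\xi)$. The group law gives
\begin{equation}\label{eq:law}
\begin{aligned}
{}[a,t]\cdot[(\xi,\eta),\tau]&=[\,a\cdot(\xi,\eta+tb_\xi),\,t+\tau\,],\\
(\xi+ce_1,0)&=[\,(\xi,\tfrac c2b_\xi),\,c\,].
\end{aligned}
\end{equation}

\subsection{Intrinsic Lipschitz functions}
From now on $\OO\subset\W$ is open and $\phi:\OO\to\R$, where $\R$ is identified with $\V$. The intrinsic graph of $\phi$ consists of the points $\Phi(a):=[a,\phi(a)]$. For $a\in\OO$ and $g=(\xi,\eta)\in\W$ we set
\begin{equation}\label{eq:shift}
\phi_a(g):=\phi(a')-\phi(a),\qquad\text{where } a':=a\cdot(\xi,\eta+\phi(a)b_\xi),
\end{equation}
whenever $a'\in\OO$. By \eqref{eq:law} we have $\Phi(a)^{-1}\cdot\Phi(a')=[g,\phi_a(g)]$. So $\phi_a$ is the function whose graph is the graph of $\phi$ translated by $\Phi(a)^{-1}$, and the usual definitions take the following form.

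\begin{defi}
The function $\phi$ is \emph{locally intrinsic Lipschitz} if each point of $\OO$ has a neighbourhood $U$ and a constant $C$ such that $|\phi_a(g)|\le C\|g\|$ whenever the points $a,a'$ in \eqref{eq:shift} belong to $U$.

It is \emph{intrinsic differentiable} at $a$ if there is a vector $\nabla^\phi\phi(a)\in e_1^\perp$, the \emph{pointwise intrinsic gradient}, such that
\[
\phi_a(\xi,\eta)=\langle\nabla^\phi\phi(a),\xi\rangle+o(\|(\xi,\eta)\|)\qquad\text{as }(\xi,\eta)\to0 .
\]

It is \emph{locally $1/2$-H\"older continuous along the vertical components} if for each compact $Q\subset\OO$ there is $C_h$ such that $|\phi(x,y)-\phi(x,y')|\le C_h|y-y'|^{1/2}$ for all $(x,y),(x,y')\in Q$.
\end{defi}

For fixed $a$ we have $g\to0$ as $a'\to a$, so locally intrinsic Lipschitz functions are continuous. If $\phi$ is continuous and $a$ ranges in a compact set, then $g$ is small exactly when $a'$ is close to $a$, uniformly in $a$. Hence a continuous $\phi$ is locally intrinsic Lipschitz if and only if for each compact $Q\subset\OO$ there are $C,\delta>0$ with
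\begin{equation}\label{eq:lip}
|\phi_a(g)|\le C\|g\|\qquad\text{for } a\in Q,\ \|g\|\le\delta .
\end{equation}
Likewise, for continuous $\phi$ it is enough to check the H\"older condition when $|y-y'|$ is small.

\subsection{The intrinsic gradient}
For $\xi\in e_1^\perp$ we consider the vector fields on $\W$
\[
X_\xi:=\langle\xi,\nabla_x\rangle+\tfrac12\langle\beta(x,\xi),\nabla_y\rangle,\qquad Y_\xi:=\langle b_\xi,\nabla_y\rangle .
\]
They are left invariant and divergence free. For $t\in\R$, the flow of $X_\xi+tY_\xi$ at time $h$ is the right translation $a\mapsto a\cdot(h\xi,htb_\xi)$. The intrinsic derivatives of \cite{DD} are $D^\phi_j:=X_{e_j}+\phi\,Y_{e_j}$, for $j=2,\dots,m$.

\begin{defi}
Let $w\in L^\infty_{loc}(\OO,e_1^\perp)$. A continuous $\phi$ is a \emph{distributional solution} of $D^\phi\phi=w$ if, for $\xi=e_2,\dots,e_m$ and all $\zeta\in C^1_c(\OO)$,\footnote{The factor $\frac12$ is dictated by the smooth case. It is missing from the displayed definition in the arXiv version of \cite{DD}, but it is present in the flux used in the proof of \cite[Lemma 7.3]{DD}.}
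\begin{equation}\label{eq:weak}
\int_\OO\bigl(\phi\,X_\xi\zeta+\tfrac12\phi^2\,Y_\xi\zeta\bigr)\,da=-\int_\OO\langle w,\xi\rangle\,\zeta\,da .
\end{equation}
\end{defi}

Both sides are linear in $\xi$. Thus $X_\xi\phi+Y_\xi(\phi^2/2)=\langle w,\xi\rangle$ in distributions for every $\xi\in e_1^\perp$.

\section{Intrinsic Lipschitz functions and distributional solutions}

The two theorems of this section are Theorems 7.1 and 7.2 of \cite{DD}.

\begin{theorem}\label{thm:nec}
Let $\phi:\OO\to\R$ be locally intrinsic Lipschitz. Then $\phi$ is locally $1/2$-H\"older continuous along the vertical components, and it is a distributional solution of $D^\phi\phi=w$ for some $w\in L^\infty_{loc}(\OO,e_1^\perp)$. Moreover $w=\nabla^\phi\phi$ almost everywhere on the set where $\phi$ is intrinsic differentiable.
\end{theorem}

\begin{proof}
The H\"older condition is \eqref{eq:lip} with $g=(0,\eta)$.

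Fix $\xi\in\{e_2,\dots,e_m\}$, an open set $U\Subset\OO$ and $M>\sup_U|\phi|$. Let $T_{h,t}\,a:=a\cdot(h\xi,htb_\xi)$. For $a\in U$ and small $h>0$ define
\[
w_h(a):=\frac1h\int_{-M}^M\Bigl(\one_{\{t<\phi(T_{h,t}a)\}}-\one_{\{t<\phi(a)\}}\Bigr)\,dt .
\]

\textbf{Step 1: the distributional limit.} Let $\zeta\in C^1_c(U)$. The map $T_{h,t}$ preserves the measure and has inverse $T_{-h,t}$. By Fubini's theorem, for small $h$,
\[
\int_Uw_h\zeta\,da=\int_U\int_{-M}^{\phi(a)}\frac{\zeta(T_{-h,t}a)-\zeta(a)}{h}\,dt\,da .
\]
The difference quotient tends uniformly to $-(X_\xi\zeta+tY_\xi\zeta)(a)$. We integrate in $t$ and use $\int X_\xi\zeta=\int Y_\xi\zeta=0$ to obtain
\begin{equation}\label{eq:limit}
\lim_{h\to0^+}\int_Uw_h\zeta\,da=-\int_U\bigl(\phi\,X_\xi\zeta+\tfrac12\phi^2\,Y_\xi\zeta\bigr)\,da .
\end{equation}

\textbf{Step 2: the bound and the pointwise limit.} Substitute $t=\phi(a)+h\tau$. By \eqref{eq:shift},
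\[
w_h(a)=\int_{\{|\phi(a)+h\tau|\le M\}}\bigl(\one_{\{\tau<q_h(a,\tau)\}}-\one_{\{\tau<0\}}\bigr)\,d\tau,
\qquad q_h(a,\tau):=\frac{\phi_a(h\xi,h^2\tau b_\xi)}{h}.
\]
In the domain of integration $|h\tau|\le2M$, so $(h\xi,h^2\tau b_\xi)$ is uniformly small when $h$ is small. Then \eqref{eq:lip}, with $Q=\overline U$, gives
\[
|q_h(a,\tau)|\le C\bigl(1+|\tau b_\xi|^{1/2}\bigr).
\]
Choose $R$ so that the right hand side is less than $|\tau|$ for $|\tau|>R$. The integrand vanishes for such $\tau$, and therefore $|w_h|\le2R$ on $U$.

If $\phi$ is intrinsic differentiable at $a$, then $q_h(a,\tau)\to d:=\langle\nabla^\phi\phi(a),\xi\rangle$ for every $\tau$. The domains of integration increase to $\R$, so dominated convergence gives
\[
w_h(a)\to\int_\R\bigl(\one_{\{\tau<d\}}-\one_{\{\tau<0\}}\bigr)\,d\tau=d .
\]

\textbf{Step 3: conclusion.} A sequence $w_{h_k}$, with $h_k\to0$, converges weakly$^*$ in $L^\infty(U)$. By \eqref{eq:limit} its limit represents the distribution $X_\xi\phi+Y_\xi(\phi^2/2)$ on $U$. By dominated convergence, this limit agrees almost everywhere with the pointwise limit of $w_{h_k}$ on the set where the latter exists. Since $U$ and $\xi$ are arbitrary, the theorem follows.
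\end{proof}

\begin{rem}
In \cite[Theorem 7.1]{DD} the pointwise gradient is assumed to be an element of $L^\infty_{loc}$. In particular it exists almost everywhere, and Theorem \ref{thm:nec} gives $w=\nabla^\phi\phi$ almost everywhere in $\OO$. The assumption is in fact always satisfied, because in step $2$ a real valued locally intrinsic Lipschitz function is intrinsic differentiable almost everywhere \cite[Theorem 4.3.5]{FMS}. The proof above does not use this fact.
\end{rem}

\begin{theorem}\label{thm:suf}
Let $\phi:\OO\to\R$ be a continuous distributional solution of $D^\phi\phi=w$, with $w\in L^\infty_{loc}(\OO,e_1^\perp)$. Suppose that $\phi$ is locally $1/2$-H\"older continuous along the vertical components. Then $\phi$ is locally intrinsic Lipschitz.
\end{theorem}

We first prove a maximum principle in the plane and transfer it to the group. The H\"older condition plays no role in these two statements.

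\begin{lem}\label{lem:max}
Let $u=u(s,r)$ be continuous in an open neighbourhood of the segment $[0,1]\times\{0\}\subset\R^2$, and let
\[
\partial_su+\partial_r(u^2/2)\ge0
\]
there in the sense of distributions. If $u(0,0)\ge0$, then $u(1,0)\ge0$.
\end{lem}

\begin{proof}
Let $\theta>0$ be so small that the triangle $\Delta:=\{0\le s\le1,\ |r|\le3\theta s\}$ lies in the domain of $u$. Put $u_\pm(s,r):=u(s,r\pm\eps)$ and
\[
\psi(s,r):=\frac1{2\eps}\int_{r-\eps}^{r+\eps}u(s,r')\,dr',\qquad v:=\frac{u_++u_-}2 .
\]
We fix $\eps>0$ so small that these functions are defined near $\Delta$, and that $|\psi-u|\le\theta$ and $|v-\psi|\le\theta$ on $\Delta$. The derivative $\partial_r\psi=(u_+-u_-)/(2\eps)$ is continuous. Averaging the inequality for $u$ in the variable $r$, we find
\[
\partial_s\psi\ge-\frac{u_+^2-u_-^2}{4\eps}=-v\,\partial_r\psi
\]
in distributions. Since $\psi$ and $v\,\partial_r\psi$ are continuous, this inequality can be integrated along every segment on which $r$ is constant (mollify and pass to the limit). Thus, at any $(s,r)\in\Delta$ and as $h\to0^+$,
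\begin{align*}
\psi(s+h,r)-\psi(s,r)&\ge-h\,(v\,\partial_r\psi)(s,r)+o(h),\\
\psi(s+h,r+hv(s,r))-\psi(s+h,r)&=h\,(v\,\partial_r\psi)(s,r)+o(h).
\end{align*}
Adding, we get
\begin{equation}\label{eq:dini}
\psi(s+h,r+hv(s,r))\ge\psi(s,r)+o(h).
\end{equation}

The compact set $F:=\{(s,r)\in\Delta:\psi(s,r)\ge-\theta(1+s)\}$ contains the origin. Take $(s,r)\in F$ with $s$ maximal, and suppose that $s<1$. If $\psi(s,r)>-\theta(1+s)$, then $(s+h,r)\in F$ for small $h>0$. If $\psi(s,r)=-\theta(1+s)$, then $|v(s,r)|\le3\theta$. So the point $(s+h,r+hv(s,r))$ lies in $\Delta$ for small $h>0$, and by \eqref{eq:dini} it lies in $F$. Both cases contradict maximality.

Hence $s=1$, and $u(1,r)\ge-3\theta$ for some $|r|\le3\theta$. Now let $\theta\to0$.
\end{proof}

\begin{prop}\label{prop:line}
Let $\phi$ be a continuous distributional solution of $D^\phi\phi=w$ in an open set $U\subset\W$. Let $a\in U$, $\xi\in e_1^\perp$ and $t,c\in\R$. Assume that the horizontal segment $[a,t]\cdot(s\xi+sce_1,0)$, $0\le s\le1$, is contained in $U\cdot\V$, and denote its endpoint by $[a',t+c]$. If
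\[
c\le\langle w,\xi\rangle\ \text{ a.e. in }U\qquad\text{and}\qquad t\le\phi(a),
\]
then $t+c\le\phi(a')$. The same holds with all three inequalities reversed.
\end{prop}

\begin{proof}
Set
\[
\Gamma(s,r):=a\cdot\bigl(s\xi,\,(ts+\tfrac c2s^2+r)\,b_\xi\bigr).
\]
By \eqref{eq:law} the segment is $s\mapsto[\Gamma(s,0),t+cs]$. In particular the open set $\Gamma^{-1}(U)$ contains $[0,1]\times\{0\}$. We have $\partial_s\Gamma=X_\xi+(t+cs)Y_\xi$ and $\partial_r\Gamma=Y_\xi$ along $\Gamma$. So, for smooth functions $f_1,f_2$,
\[
\partial_s(f_1\circ\Gamma)+\partial_r\bigl(f_2\circ\Gamma-(t+cs)\,f_1\circ\Gamma\bigr)=(X_\xi f_1+Y_\xi f_2)\circ\Gamma .
\]
This is just the chain rule, and it is valid also when $b_\xi=0$.

Take for $f_1,f_2$ the mollifications of $\phi$ and $\phi^2/2$, where the mollification of $f$ is $\int_\W\rho(g)f(g\,\cdot\;)\,dg$ and $\rho\ge0$ is a smooth approximate identity. This operation is an average of left translations, so it commutes with $X_\xi$ and $Y_\xi$. Hence the right hand side is a mollification of $\langle w,\xi\rangle$ composed with $\Gamma$, and it is at least $c$. The mollifications of $\phi$ and $\phi^2/2$ converge locally uniformly. In the limit, $\varphi:=\phi\circ\Gamma$ satisfies
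\[
\partial_s\varphi+\partial_r\bigl(\varphi^2/2-(t+cs)\varphi\bigr)\ge c
\]
in distributions on $\Gamma^{-1}(U)$. This says that $u:=\varphi-t-cs$ satisfies $\partial_su+\partial_r(u^2/2)\ge0$. As $u(0,0)=\phi(a)-t\ge0$, Lemma \ref{lem:max} gives $\phi(a')-t-c=u(1,0)\ge0$.

If the inequalities are reversed, we apply the lemma to $-u(s,-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Let $Q\subset U\Subset\OO$, with $Q$ compact and $U$ open. Let $L:=\|w\|_{L^\infty(U)}$, and let $C_h$ be the H\"older constant of $\phi$ on $\overline U$. Take $a\in Q$ and $(\xi,\eta)\in\W$ with $\|(\xi,\eta)\|\le\delta$. If $\delta$ is small, independently of $a$, all the points and segments used below lie in $U\cdot\V$.

Proposition \ref{prop:line}, with $t=\phi(a)$ and with $c=-L|\xi|$ and $c=L|\xi|$ in turn, gives
\[
\phi_a\bigl(\xi,-\tfrac L2|\xi|b_\xi\bigr)\ge-L|\xi|,\qquad
\phi_a\bigl(\xi,\tfrac L2|\xi|b_\xi\bigr)\le L|\xi| .
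\]
By \eqref{eq:shift}, the function $\phi_a(\xi,\cdot)$ is $1/2$-H\"older with constant $C_h$. Therefore
\[
|\phi_a(\xi,\eta)|\le L|\xi|+C_h\bigl(|\eta|+\tfrac L2|\xi||b_\xi|\bigr)^{1/2}\le C\|(\xi,\eta)\|,
\]
since $b_\xi$ is linear in $\xi$. This is \eqref{eq:lip}.
\end{proof}

\section{A characterization without the H\"older condition}

The proof of Di Donato's theorem is now complete. In this last section we show that Proposition \ref{prop:line} also controls the vertical increments of $\phi$.

\begin{theorem}\label{thm:equiv}
For a continuous function $\phi:\OO\to\R$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is locally intrinsic Lipschitz;
\item $\phi$ is locally $1/2$-H\"older continuous along the vertical components, and it is a distributional solution of $D^\phi\phi=w$ for some $w\in L^\infty_{loc}(\OO,e_1^\perp)$;
\item $\phi$ is a distributional solution of $D^\phi\phi=w$ for some $w\in L^\infty_{loc}(\OO,e_1^\perp)$.
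\end{enumerate}
\end{theorem}

We need to realize vertical displacements by steeply descending broken lines. For $L>0$ let
\[
K:=\{\xi+ce_1:\xi\in e_1^\perp,\ c\le-L|\xi|\},
\]
and let $S$ be the set of all finite products
\begin{equation}\label{eq:prod}
(z_1,0)\cdots(z_k,0)=\Bigl(\sum_iz_i,\ \frac12\sum_{i<l}\beta(z_i,z_l)\Bigr),\qquad z_1,\dots,z_k\in K .
\end{equation}

\begin{lem}\label{lem:broken}
There is $\Lambda=\Lambda(\beta,L)$ such that for every $\eta\in\R^n$ we have $(-\lambda e_1,\eta)\in S$ for some $\lambda\in[0,\Lambda|\eta|^{1/2}]$.
\end{lem}

\begin{proof}
Let $Z$ be the set of those $\eta$ for which $(-\lambda e_1,\eta)\in S$ for some $\lambda\ge0$. The set $S$ contains $0$ and is closed under products and dilations. Reversing the order of the factors in \eqref{eq:prod} changes the sign of the second component. Hence $Z$ is a linear subspace of $\R^n$.

If $z,z'\in K$, then $z'':=-\lambda e_1-z-z'\in K$ for large $\lambda$. The products $(z,0)(z',0)(z'',0)$ and $(z',0)(z,0)(z'',0)$ both have first component $-\lambda e_1$, and their second components differ by $\beta(z,z')$. So $\beta(z,z')\in Z$. Since $K$ spans $\R^m$ and the values of $\beta$ span $\R^n$, we get $Z=\R^n$.

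Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$, and choose $\lambda_i\ge0$ with $(-\lambda_ie_1,\pm\epsilon_i)\in S$. Dilate the $i$-th element, taken with the sign of $\eta_i$, by $|\eta_i|^{1/2}$, and multiply the results. This gives $(-\lambda e_1,\eta)\in S$ with $\lambda=\sum_i\lambda_i|\eta_i|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Theorems \ref{thm:nec} and \ref{thm:suf}, it remains to prove that $(3)$ implies $(2)$. Let $Q\subset U\Subset\OO$, with $Q$ compact and $U$ open, and let $L>\|w\|_{L^\infty(U)}$. Take $a=(x,y)\in Q$ and $\eta\in\R^n$. By Lemma \ref{lem:broken} we can write $(-\lambda e_1,\eta)$ in the form \eqref{eq:prod}, with $\lambda\le\Lambda|\eta|^{1/2}$.

The $e_1$-components of the $z_i\in K$ are nonpositive and add up to $-\lambda$, so $\sum_i|z_i|\le(1+1/L)\lambda$. Consider the broken horizontal line that starts at $\Phi(a)$ and has steps $z_1,\dots,z_k$. By \eqref{eq:prod} it stays in $U\cdot\V$ if $|\eta|$ is small, independently of $a\in Q$. By Proposition \ref{prop:line}, applied to each step, all its vertices belong to the subgraph $\{[a',t]:a'\in U,\ t\le\phi(a')\}$. The last vertex is $[(x,y+\eta),\phi(a)-\lambda]$, and thus
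\[
\phi(x,y+\eta)\ge\phi(x,y)-\Lambda|\eta|^{1/2}.
\]
If $(x,y+\eta)\in Q$ as well, we can exchange the two points. This proves the H\"older condition on $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} G. Alberti, S. Bianchini, L. Caravenna, \emph{Eulerian, Lagrangian and Broad continuous solutions to a balance law with non convex flux I}, arXiv:1512.04863.

\bibitem{ASCV} L. Ambrosio, F. Serra Cassano, D. Vittone, \emph{Intrinsic regular hypersurfaces in Heisenberg groups}, J. Geom. Anal. 16 (2006), 187--232.

\bibitem{ADD} G. Antonelli, D. Di Donato, S. Don, \emph{Distributional solutions of Burgers' type equations for intrinsic graphs in Carnot groups of step 2}, arXiv:2008.00519.

\bibitem{BLD} C. Bellettini, E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, arXiv:1910.12117.

\bibitem{BCSC} F. Bigolin, L. Caravenna, F. Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups and continuous solutions of a balance equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 925--963.

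\bibitem{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

\bibitem{Br} Y. Brenier, \emph{Averaged multivalued solutions for scalar conservation laws}, SIAM J. Numer. Anal. 21 (1984), 1013--1037.

\bibitem{CMP} L. Caravenna, E. Marconi, A. Pinamonti, \emph{H\"older regularity of continuous solutions to balance laws and applications in the Heisenberg group}, arXiv:2311.14518.

\bibitem{CMPS} G. Citti, M. Manfredini, A. Pinamonti, F. Serra Cassano, \emph{Smooth approximation for intrinsic Lipschitz functions in the Heisenberg group}, Calc. Var. Partial Differential Equations 49 (2014), 1279--1308.

\bibitem{Daf} C. M. Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat. 55 (2006), 79--91.

\bibitem{DD} D. Di Donato, \emph{Intrinsic Lipschitz graphs in Carnot groups of step 2}, arXiv:1903.02968. Statements are numbered as in the arXiv version.

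\bibitem{DD2} D. Di Donato, \emph{Intrinsic Lipschitz maps vs.\ Lagrangian type solutions in Carnot groups of step 2}, arXiv:2108.02298.

\bibitem{FMS} B. Franchi, M. Marchi, R. Serapioni, \emph{Differentiability and approximate differentiability for intrinsic Lipschitz functions in Carnot groups and a Rademacher theorem}, Anal. Geom. Metr. Spaces 2 (2014), 258--281.

\bibitem{FSSC} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups}, J. Nonlinear Convex Anal. 7 (2006), 423--441.

\bibitem{JNG} A. Julia, S. Nicolussi Golo, \emph{Intrinsic rectifiability via flat cones in the Heisenberg group}, arXiv:2003.09196.

\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. 7 (1994), 169--191.

\bibitem{MV} R. Monti, D. Vittone, \emph{Sets with finite $\HH$-perimeter and controlled normal}, Math. Z. 270 (2012), 351--367.

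\end{thebibliography}

\end{document}
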